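\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cj}[2]{{}^{#1}\!#2}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{ntheorem}{Theorem}

\begin{document}

\begin{abstract}
Let $M$ be a countable $\aleph_0$-categorical structure with the extension property for partial automorphisms (EPPA). We show that if $M$ has no algebraicity, then $Aut(M)$ carries a unique Polish group topology. Hence the abstract group $Aut(M)$ determines $M$ up to bi-definability among all $\aleph_0$-categorical structures with no algebraicity. No $\forall\exists$-interpretation is assumed, and the small index property may fail for $M$. The proof rests on a theorem valid with or without algebraicity: every subgroup of countable index in $Aut(M)$ contains $Aut(M/acl^{eq}(A))$ for some finite $A \subseteq M$.
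\end{abstract}

\title[Reconstructing Structures with EPPA]{Reconstructing Structures with the Hrushovski Property up to Bi-Definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The automorphism group of a countable $\aleph_0$-categorical structure, taken with its topology, determines the structure up to bi-interpretability \cite{AZ}. The abstract group does not, by an example of Evans and Hewitt \cite{EH} which depends on algebraicity. For structures with no algebraicity no counterexample is known, and one hopes for more, namely that every isomorphism of automorphism groups is induced by a bijection of the structures. The recent survey \cite{MP} describes this problem as wide open. There are two general results on it.

\begin{ntheorem}[Rubin \cite{rubin}] Let $M$ and $N$ be countable, $\aleph_0$-categorical and without algebraicity. If $M$ admits a $\forall\exists$-interpretation and $Aut(M) \cong Aut(N)$, then $M$ and $N$ are bi-definable.
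\end{ntheorem}

\begin{ntheorem}[Paolini and Shelah \cite{PS}] The same conclusion holds if, in place of a $\forall\exists$-interpretation, $M$ and $N$ have the strong small index property.
\end{ntheorem}

The most common route to either hypothesis starts from the following property, which Hrushovski \cite{hrushovski} proved for the random graph. We say that $M$ has the {\em Hrushovski property}, or {\em EPPA}, if for every finite $A \subseteq M$ there is a finite $B$ with $A \subseteq B \subseteq M$ such that every elementary map between subsets of $A$ extends to an automorphism of $M$ mapping $B$ onto itself. For a homogeneous relational structure this is the usual EPPA for its age. Together with a suitable amalgamation of automorphisms, EPPA gives generic tuples of automorphisms, and these give the small index property \cite{HHLS, herwig, KR} or a $\forall\exists$-interpretation \cite{BM}. But amalgamation of automorphisms does not follow from EPPA \cite{EHKN}, and neither does the small index property (cf. Remark \ref{example}). We show that for reconstruction EPPA alone is enough.

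\begin{theorem}\label{main_theorem} Let $M$ be a countable $\aleph_0$-categorical structure with EPPA and no algebraicity. Then every abstract isomorphism from $Aut(M)$ onto a Polish group is a homeomorphism.
\end{theorem}

\begin{corollary}\label{bidef} Let $M$ and $N$ be countable $\aleph_0$-categorical structures with no algebraicity, and suppose that $M$ has EPPA. For every abstract isomorphism $\pi: Aut(M) \cong Aut(N)$ there is a bijection $f: M \rightarrow N$ with $\pi(\alpha) = f \alpha f^{-1}$ for all $\alpha$. In particular, $M$ and $N$ are bi-definable.
\end{corollary}

The small index property fails in this setting because open subgroups may have infinite profinite quotients. The next theorem, from which we deduce Theorem \ref{main_theorem}, says that nothing else can go wrong.

\begin{theorem}\label{small_index} Let $M$ be a countable $\aleph_0$-categorical structure with EPPA, and let $W = W^{-1} \subseteq Aut(M)$ be a set countably many left translates of which cover $Aut(M)$. Then there is a finite $A \subseteq M$ such that
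$$Aut(M/acl^{eq}(A)) \subseteq W^{48}.$$
In particular, every subgroup of countable index contains $Aut(M/acl^{eq}(A))$ for some finite $A \subseteq M$.
\end{theorem}

The last assertion is of the kind proved by Lascar \cite{lascar} for countable saturated strongly minimal structures, and the formulation with $W$ follows Rosendal and Solecki \cite{RS}. No assumption is made on the Galois groups $Aut(acl^{eq}(A)/A)$. If they happen to be finite, the subgroups in the theorem are open, and one gets automatic continuity in the usual sense.

Our substitute for generic tuples is a simultaneous factorization of infinitely many automorphisms, with the same six conjugating elements for all of them (Theorem \ref{factorization}). It has two ingredients. First, an EPPA witness yields a finite group which is quasirandom in the relevant representations, so that a counting argument of Gowers \cite{gowers} can replace amalgamation. Second, the Galois groups of algebraically independent sets turn out to be almost independent, and this allows us to correct errors in these groups exactly, even when they are infinite.

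We do not settle the reconstruction problem for structures without EPPA, and so our results say nothing on structures with a definable linear order. Also, we deal with subgroups of countable index, and not with all those of index less than $2^{\aleph_0}$.

\section{The Groups of Strong Automorphisms}

In this section we prove the two ingredients just mentioned.

\begin{hypothesis} From now on, $M$ is a countable $\aleph_0$-categorical structure with EPPA, and $G = Aut(M)$.
\end{hypothesis}

\begin{notation}
\begin{enumerate}[(1)]
\item $G_{(A)}$ and $G_{\{A\}}$ are the pointwise and the setwise stabilizer of $A$. We write $\cj{x}{f}$ for $xfx^{-1}$.
\item $acl$ is algebraic closure in $M^{eq}$. A {\em closed set} is a set of the form $acl(X)$ with $X$ finite. We write $A \perp_D B$ if $acl(A \cup D) \cap acl(B \cup D) = acl(D)$.
\item For an open $O \leq G$, $O^\circ$ is the intersection of the open subgroups of finite index in $O$. For finite $A \subseteq M$ we let $G^\circ_A = (G_{(A)})^\circ = (G_{\{A\}})^\circ$. This is a normal subgroup of $G_{\{A\}}$, and it decreases as $A$ increases.
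\end{enumerate}
\end{notation}

The following are standard consequences of $\aleph_0$-categoricity (see e.g. \cite{ET}). Item (4) is Neumann's lemma combined with compactness.

\begin{fact}\label{basic}
\begin{enumerate}[(1)]
\item The open subgroups of $G$ are the stabilizers of the elements of $M^{eq}$, and each has finitely many double cosets. If $O$ is the stabilizer of $o$, then $O^\circ = Aut(M/acl(o))$.
\item For $O$ open, $O^\circ$ has finitely many orbits on each $M^n$, and $O/O^\circ$ is compact.
\item Every type in finitely many variables over a closed set is realized in $M^{eq}$. Every elementary map into $M^{eq}$ whose domain is a finite union of closed sets extends to an automorphism.
\item For finite $A, B, C \subseteq M$ there is $g \in G^\circ_C$ with $gA \perp_C B$.
\end{enumerate}
\end{fact}

\begin{fact}\label{baire}
\begin{enumerate}[(1)]
\item An analytic subgroup of countable index in a Polish group is open, and an isomorphism of Polish groups with closed graph is a homeomorphism (see \cite[\S 9]{kechris}).
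\item (Kuratowski--Ulam, in the form of \cite[Theorem A.1]{MT}.) Let $r: X \rightarrow Y$ be a continuous open map of Polish spaces and $Z \subseteq X$ comeagre. Then $Z \cap r^{-1}(y)$ is comeagre in $r^{-1}(y)$ for comeagre many $y \in Y$.
\end{enumerate}
\end{fact}

Notice that, by EPPA, given $g_1, \dots, g_n \in G$ and a finite $A$, there are a finite $B \supseteq A$ and $g'_1, \dots, g'_n \in G_{\{B\}}$ with $g'_i \restriction A = g_i \restriction A$.

\begin{lemma}\label{core} Let $O \leq G$ be open and $C \subseteq M$ finite with $G_{(C)} \leq O$. Let:
$$P = O \cap G_{\{C\}}, \qquad J = PO^\circ, \qquad V = G_{(C)}O^\circ.$$
For every finite $X \subseteq J$ there is a double coset $T = G_{(C)}tG_{(C)} \subseteq V$ such that $1 \in aTbTcT$ whenever $a, b, c \in X$ and $abc \in V$.
\end{lemma}

\begin{proof} The group $V$ is normal in $J = PV$, and it has finite index in $O$ by Fact \ref{basic}(2). Let $\Gamma = J/V$, and let $\lambda: J \rightarrow \Gamma$ be the quotient map. Let $r$ be the number of double cosets of $G_{(C)}$ in $V$, and let $d = |\Gamma| r^3 + 1$.

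Let $\Omega = \{ g \restriction C : g \in J \}$. The group $J$ acts on $\Omega$ by composition, with finitely many orbits on $\Omega^2$, and $\lambda$ induces a map on $\Omega$. Call an orbit $R \subseteq \Omega^2$ {\em thick} if there is an infinite sequence $(\omega_i)$ with $(\omega_i, \omega_j) \in R$ for all $i < j$. Let $\sim$ be the equivalence relation generated by the thick orbits.

\begin{enumerate}[$(*)_1$]
\item If $\lambda(\omega) = \lambda(\omega')$, then $\omega \sim \omega'$.
\end{enumerate}
By Ramsey's theorem $\sim$ has finitely many classes. So the stabilizer in $J$ of the class of $id_C$ is an open subgroup of finite index in $O$. It contains $O^\circ$ and $G_{(C)}$, hence $V$. Now use the $J$-invariance of $\sim$.

\smallskip

Choose a finite $A \subseteq M$ containing $C$ and $aC$ for $a \in X$, so large that the set $\Omega_A = \{ \omega \in \Omega : \omega(C) \subseteq A \}$ contains:
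\begin{enumerate}[(a)]
\item for each thick $R$, a sequence of length $2d+2$ whose increasing pairs lie in $R$;
\item for each orbit $R$ of pairs $(\omega, \omega')$ with $\lambda(\omega) = \lambda(\omega')$, one pair in $R$ together with a path witnessing $\omega \sim \omega'$.
\end{enumerate}
Let $B$ be given by EPPA for $A$. Among the permutations of $B$ induced by $J \cap G_{\{B\}}$, call {\em generators} those which map $C$ into $A$, and let $Q$ be the finite group which they generate. Since $G_{(B)} \leq V$, the map $\lambda$ induces a homomorphism $Q \rightarrow \Gamma$. Let $Q_0$ be its kernel, and let $K \leq Q_0$ be the pointwise stabilizer of $C$ in $Q$.

\begin{enumerate}[$(*)_2$]
\item Let $g \in J$, $\omega \in \Omega_A$ and $\omega(C) \subseteq Y \subseteq A$, with $gY \subseteq A$. Then some $q \in Q$ agrees with $g$ on $Y$.
\end{enumerate}
By EPPA some $g' \in G_{\{B\}}$ agrees with $g$ on $Y$. As $g^{-1}g'$ fixes $\omega(C)$ pointwise, it lies in a $J$-conjugate of $G_{(C)}$, so $g' \in J$. Let $q = g' \restriction B$. If $\omega = id_C$, then $q$ is a generator. In general, this first case gives a generator $q_1$ extending $\omega$. Then $qq_1$ is a generator, so $q \in Q$.

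In particular $Q$ maps onto $\Gamma$, because $P$ does.

\begin{enumerate}[$(*)_3$]
\item An irreducible unitary representation $\rho$ of $Q$ of dimension at most $d$ with a non-zero $K$-fixed vector $v$ is trivial on $Q_0$.
\end{enumerate}
For $\omega \in \Omega_A$ let $v_\omega = \rho(q)v$, where $q \in Q$ extends $\omega$. By $(*)_2$, the distance $\| v_\omega - v_{\omega'} \|$ depends only on the $J$-orbit of $(\omega, \omega')$. There are no $2d+2$ distinct equidistant points in $\mathbb{R}^{2d}$, so by (a) this distance is $0$ on thick orbits. By (b), $v_\omega$ then depends only on $\gamma = \lambda(\omega)$, and we denote it by $v_\gamma$. Each $\gamma$ is the image of some $\omega$ with $\omega(C) = C$. For such an $\omega$ and a generator $q$ we have $q\omega \in \Omega_A$, so $\rho(q)v_\gamma = v_{\lambda(q)\gamma}$. This identity passes to all $q \in Q$. Thus $Q_0$ fixes $v$. The vectors fixed by the normal subgroup $Q_0$ form an invariant subspace, and $(*)_3$ follows.

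\smallskip

Each element of $Q_0$ determines a double coset of $G_{(C)}$ in $V$. Let $T$ be one which occurs most often, and let $S \subseteq Q_0$ be the set of elements determining it. Then $|S| \geq |Q_0|/r$ and $KS = S$. Given $a, b, c \in X$ with $abc \in V$, choose $\hat a, \hat b, \hat c \in Q$ agreeing with them on $C$, so that $\hat a \hat b \hat c \in Q_0$.

\begin{enumerate}[$(*)_4$]
\item There are $s_1, s_2, s_3 \in S$ with $\hat a s_1 \hat b s_2 \hat c s_3 = 1$.
\end{enumerate}
We follow \cite{gowers}. Let $S_\rho = \sum_{s \in S} \rho(s)$ and $d_\rho = \dim \rho$. The number of solutions, multiplied by $|Q|$, is the following sum over the irreducible representations of $Q$:
$$\sum_\rho d_\rho \, tr\big(\rho(\hat a) S_\rho \, \rho(\hat b) S_\rho \, \rho(\hat c) S_\rho\big).$$
The representations trivial on $Q_0$ contribute $|\Gamma||S|^3$. For any other $\rho$, either $S_\rho = 0$, or its image consists of $K$-fixed vectors and $d_\rho > d$ by $(*)_3$. In the Hilbert--Schmidt norm we have $\sum_\rho d_\rho \|S_\rho\|^2 = |Q||S|$. So the other representations contribute in absolute value at most:
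$$\sum_{d_\rho > d} d_\rho \|S_\rho\|^3 \leq (|Q||S|)^{3/2} d^{-1/2}.$$
This is less than $|\Gamma||S|^3$, since $d > |\Gamma| r^3 \geq |\Gamma| |Q_0|^3/|S|^3$.

\smallskip

Lifting $(*)_4$ to $G$, and using $G_{(B)} \leq G_{(C)}$, we get $1 \in aTbTcT$.
\end{proof}

\begin{proposition}\label{triangle} Let $D \subseteq C_0 \subseteq M$ be finite. For $i < n$, let $a_i, b_i, c_i \in G_{\{D\}}$ with $a_ib_ic_i \in G^\circ_D$. Then there are $u, v \in G^\circ_D$, and $a'_i, b'_i, c'_i \in G$ agreeing on $C_0$ with $a_i, b_i, c_i$ respectively, such that:
$$\cj{u}{a'_i} \cdot \cj{v}{b'_i} \cdot c'_i = 1 \quad \text{ for all } i < n.$$
\end{proposition}

\begin{proof} Let $C_1$ be the union of $C_0$ and its images under all $a_i$, $b_i$, $c_i$ and $b_ic_i$. Choose a finite $C \supseteq C_1$ and $a^*_i, b^*_i \in G_{\{C\}}$ agreeing with $a_i, b_i$ on $C_1$. Then $c^*_i = (a^*_ib^*_i)^{-1}a_ib_ic_i$ agrees with $c_i$ on $C_0$, and $a^*_ib^*_ic^*_i \in G^\circ_D$. Apply Lemma \ref{core} with $O = G_{\{D\}}$ and with $X$ consisting of $1$ and all $a^*_i, b^*_i, c^*_i$. These elements do lie in $J$.

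From $1 \in TTT$ we get $t_1, t_2, t_3 \in T$ with $t_1t_2t_3 = 1$. As $T = G_{(C)}t_jG_{(C)}$ for each $j$, the relation $1 \in a^*_iTb^*_iTc^*_iT$ gives $a'_i, b'_i, c'_i$, in the $G_{(C)}$-double cosets of $a^*_i, b^*_i, c^*_i$ respectively, such that $t_3a'_it_1b'_it_2c'_i = 1$. Since $t_1 = t_3^{-1}t_2^{-1}$, this is the required equation with $t_3$ and $t_2^{-1}$ in place of $u$ and $v$. Write $t_3 = uk$ and $t_2^{-1} = vk'$ with $u, v \in G^\circ_D$ and $k, k' \in G_{(C)}$, and conjugate $a'_i$ by $k$ and $b'_i$ by $k'$. We stay in the same double cosets, whose elements agree with $a_i, b_i, c_i$ on $C_0$ because $C_1 \subseteq C$.
\end{proof}

In the next two results, generation is meant in the algebraic sense. For topological generation EPPA is not needed (cf. \cite{ET}).

\begin{lemma}\label{generation} For $O \leq G$ open and $A \subseteq M$ finite, $O^\circ \leq \langle G^\circ_{gA} : g \in O^\circ \rangle$.
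\end{lemma}

\begin{proof} Let $O$ be the stabilizer of $o$, let $e \in O^\circ$, and let $\bar a$ enumerate $acl(A)$. Consider the partial type in the variables $\bar y_1, \bar y_2, \bar z_1, \bar z_2$ which says:
$$\bar y_1 \equiv_{acl(o)} \bar y_2 \equiv_{acl(o)} \bar a, \qquad \bar z_2 \equiv_{\bar y_2} \bar a, \qquad \bar z_1 \equiv_{\bar y_1} \bar z_2, \qquad e\bar a \equiv_{\bar a} \bar z_1.$$
A finite part of it involves only the places of a finite subtuple of $\bar a$. Choose a finite $C$ such that $G_{(C)} \leq O$ and $G_{(C)}$ fixes this subtuple. Lemma \ref{core}, for $X = \{1, e^{-1}\}$, gives $e \in TTT$ and $t_j \in T$ with $t_1t_2t_3 = 1$. Hence $e \in G_{(C)}G_{(t_1C)}G_{(t_1t_2C)}G_{(C)}$. As $V = O^\circ G_{(C)}$, we can write $e = w_0w_1w_2w_3$ with $w_0, w_3 \in G_{(C)}$ and $w_j \in G_{(g_jC)}$ for some $g_j \in O^\circ$ ($j = 1, 2$). Then $\bar y_j = g_j \bar a$, $\bar z_2 = w_2 \bar a$ and $\bar z_1 = w_1w_2 \bar a$ satisfy the given finite part.

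So the partial type is consistent. In a realization, each of the four tuples is algebraic over a finite subtuple, so by Fact \ref{basic}(3) there is a realization in $M^{eq}$. By the same fact, $\bar y_j = g_j \bar a$ for some $g_j \in O^\circ$, and $\bar a$ can be moved to $\bar z_2$, then to $\bar z_1$, then to $e \bar a$, by elements of $G^\circ_{g_2A}$, $G^\circ_{g_1A}$ and $G^\circ_A$ respectively. Thus $e \in G^\circ_A G^\circ_{g_1A} G^\circ_{g_2A} G^\circ_A$.
\end{proof}

Let $U(A, n)$ be the group of those elements of $G_{(A)}$ which preserve each orbit of $G^\circ_A$ on $M^n$. By Fact \ref{basic}(2) it is open and of finite index in $G_{(A)}$. It has the same orbits on $M^n$ as $G^\circ_A$.

\begin{corollary}\label{join}
\begin{enumerate}[(1)]
\item Let $\mathcal{A}$ be a family of finite subsets of $M$ with a member of size $n$, and let $O = \langle U(A, n) : A \in \mathcal{A} \rangle$. Then $O^\circ \leq \langle G^\circ_A : A \in \mathcal{A} \rangle$.
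\item If $A, B \supseteq D$ are finite subsets of $M$ and $A \perp_D B$, then $G^\circ_D = \langle G^\circ_A, G^\circ_B \rangle$.
\end{enumerate}
\end{corollary}

\begin{proof} (1) The group $L = \langle G^\circ_A : A \in \mathcal{A} \rangle$ has the same orbits on $M^n$ as $O$. Let $A \in \mathcal{A}$ have size $n$. For $g \in O^\circ$ there is $l \in L$ with $gA = lA$, so $G^\circ_{gA} = lG^\circ_Al^{-1} \leq L$. Now apply Lemma \ref{generation}.

(2) For $\mathcal{A} = \{A, B\}$, the group $O$ is the stabilizer of an imaginary lying in $acl(A) \cap acl(B) = acl(D)$. Hence $G^\circ_D \leq O^\circ$, and (1) applies.
\end{proof}

\begin{lemma}\label{galois} Let $A, B \supseteq D$ be finite subsets of $M$ with $A \perp_D B$. Then the image of $G^\circ_B \cap G_{(A)}$ in $(G^\circ_D \cap G_{(A)})/G^\circ_A$ has countable index.
\end{lemma}

\begin{proof} Let $\Lambda = (G^\circ_A \cap G_{(B)})(G^\circ_B \cap G_{(A)})$, a product of two normal subgroups of $G_{(A \cup B)}$. It has the same image as $G^\circ_B \cap G_{(A)}$, so it suffices to show that $\Lambda$ has countable index in $G^\circ_D$.

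By Corollary \ref{join}(2), each $g \in G^\circ_D$ is a product $s_1 \cdots s_k$, with $s_l \in G^\circ_A$ for $l$ odd and $s_l \in G^\circ_B$ for $l$ even. The {\em track} of this product is the sequence of restrictions of $s_1 \cdots s_l$ to $A \cup B$, for $l \leq k$. There are countably many tracks. Suppose that $g' = s'_1 \cdots s'_k$ has the same track, and let:
$$\sigma_l = (s_1 \cdots s_l)^{-1} s'_1 \cdots s'_l \in G_{(A \cup B)}.$$
Then $\sigma_0 = 1$ and $\sigma_l = s_l^{-1} \sigma_{l-1} s'_l$. For $l$ odd, since $\sigma_{l-1}$ normalizes $G^\circ_A$, we get $\sigma_l\sigma_{l-1}^{-1} \in G^\circ_A \cap G_{(B)} \leq \Lambda$. The case of $l$ even is symmetric. Hence $g^{-1}g' = \sigma_k \in \Lambda$.
\end{proof}

\begin{proposition}\label{correction} Let $F, Z_0, \dots, Z_{n-1}$ be finite subsets of $M$ containing $D$, with $Z_i \perp_D F \cup \bigcup_{l < i} Z_l$ for all $i < n$. For every open $O \leq G$ there is an open $O' \leq G$ such that, for all $\delta_0, \dots, \delta_{n-1} \in O' \cap G^\circ_D$, some $z \in O \cap G^\circ_F$ satisfies $z \in \delta_iG^\circ_{Z_i}$ for all $i < n$.
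\end{proposition}

\begin{proof} We may assume that $O$ fixes all $Z_i$ pointwise. Let $\Sigma$ be the image of $O \cap G^\circ_F$ in the Polish group:
$$\Pi = \prod_{i < n} (G^\circ_D \cap G_{(Z_i)})/G^\circ_{Z_i}.$$
Let $B_i = F \cup \bigcup_{l < i} Z_l$. The image of $O \cap G^\circ_{B_i}$ in $\Pi$ is trivial in the coordinates $l < i$. By Lemma \ref{galois}, and because $O$ has countable index in $G$, its projection to the $i$-th factor has countable index. Hence $\Sigma$ has countable index in $\Pi$. Being analytic, $\Sigma$ is open, and the proposition follows.
\end{proof}

\section{Simultaneous Factorization}

In this section we prove the following:

\begin{theorem}\label{factorization} Let $\mathcal{H} \subseteq G$ be non-meagre in every coset $gG^\circ_D$, for $g \in G$ and $D \subseteq M$ finite. For $i < \omega$ and $1 \leq j \leq 6$, let $\mathcal{F}_{ij} \subseteq G$ be non-meagre in every open subgroup. Then there are $x_1, \dots, x_6 \in G$, $f_{ij} \in \mathcal{F}_{ij}$ and $h_i \in \mathcal{H}$ such that, for all $i < \omega$:
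$$h_i \cdot \cj{x_1}{f_{i1}} \cdot \cj{x_2}{f_{i2}} \cdot \cj{x_3}{f_{i3}} = \cj{x_4}{f_{i4}} \cdot \cj{x_5}{f_{i5}} \cdot \cj{x_6}{f_{i6}}.$$
\end{theorem}

We build the two sides of these equations in turns. At each moment the three conjugates on one side preserve a finite set, and we extend that side so as to match the other, which has been built further. The coset spaces $G^\circ_D \backslash G$ and $G/G^\circ_D$ used below are Polish, and the projections onto them are open.

\begin{definition} Let $n < \omega$, and let $D \subseteq F \subseteq D'$ be finite subsets of $M$.
\begin{enumerate}[(1)]
\item A {\em block over $D$} is a pair $b = (\bar f, \bar \xi)$, where $\bar f = (f_{ij} : i < n, \ 1 \leq j \leq 3)$ is a tuple from $G$, $\xi_j = G^\circ_Dx_j$ for $1 \leq j \leq 3$, and all $\cj{x_j}{f_{ij}}$ lie in $G_{\{D\}}$. The blocks form an open subset $\mathbf{B}_n(D)$ of $G^{3n} \times (G^\circ_D \backslash G)^3$. We let:
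$$w_i(b) = \cj{x_1}{f_{i1}} \cdot \cj{x_2}{f_{i2}} \cdot \cj{x_3}{f_{i3}} \cdot G^\circ_D.$$
\item The block $b$ {\em covers} a finite set $E$ if $E \cup x_1E \cup x_2E \cup x_3E \subseteq D$.
\item A block $b' = (\bar f, \bar \xi')$ over $D'$ {\em extends} the block $b = (\bar f, \bar \xi)$ over $D$ if $\xi'_j \subseteq \xi_j$ for all $j$. In this case $w_i(b') \subseteq w_i(b)$.
\item $\mathbf{B}_n(D, F)$ is the Polish space of pairs $(b, \bar \tau) \in \mathbf{B}_n(D) \times (G/G^\circ_F)^n$ such that $\tau_i \subseteq w_i(b)$ for all $i < n$.
\item If $b'$ over $D'$ extends $b$ over $D$, we let $\psi(b') = (b, (w_i(b')G^\circ_F)_{i < n})$. This defines a continuous map from an open subset of $\mathbf{B}_n(D')$ to $\mathbf{B}_n(D, F)$.
\end{enumerate}
\end{definition}

Since $G^\circ_D$ is normal in $G_{\{D\}}$ and fixes $D$ pointwise, none of this depends on the representatives $x_j$. Given a block and representatives, we write $\alpha_i, \beta_i, \gamma_i$ for $\cj{x_1}{f_{i1}}, \cj{x_2}{f_{i2}}, \cj{x_3}{f_{i3}}$.

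\begin{lemma}\label{block} Let $\mathcal{O} \subseteq \mathbf{B}_n(D, F)$ be open and non-empty, and let $E \subseteq M$ be finite. Then there are a finite $D' \supseteq F$ and a non-empty open set $\mathcal{O}' \subseteq \mathbf{B}_n(D')$ of blocks covering $E$, such that $\psi$ is defined on $\mathcal{O}'$, maps it into $\mathcal{O}$, and is an open map from $\mathcal{O}'$ to $\mathbf{B}_n(D, F)$.
\end{lemma}

\begin{proof} Take a point of $\mathcal{O}$, with representatives $x_j \in \xi_j$ and $t_i \in \tau_i$. Thus $t_i \in \alpha_i\beta_i\gamma_iG^\circ_D$. We modify these data three times without leaving $\mathcal{O}$.

\begin{enumerate}[$(*)_1$]
\item We may assume that the sets $Z_i = \gamma_iF$ satisfy $Z_i \perp_D F \cup \bigcup_{l < i} Z_l$.
\end{enumerate}
There is a finite $C \supseteq D$ such that we stay in $\mathcal{O}$ when each $\gamma_i$ is replaced by an element of $\gamma_iG^\circ_C$, by changing $f_{i3}$ accordingly. Replacing $x_3$ by $ux_3$, for $u \in G^\circ_D$, does not change our point and replaces $C$ by $uC$. So by Fact \ref{basic}(4) we may assume that $F \perp_D C$. By induction on $i$, let $Y_i = F \cup \bigcup_{l < i} Z_l$, and choose $k_i \in G^\circ_C$ with $k_iF \perp_C \gamma_i^{-1}Y_i$. As also $k_iF \perp_D C$, we have $k_iF \perp_D \gamma_i^{-1}Y_i$. Now replace $\gamma_i$ by $\gamma_ik_i$.

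\begin{enumerate}[$(*)_2$]
\item We may assume in addition that $t_i = \alpha_i\beta_i\gamma_i$.
\end{enumerate}
Apply Proposition \ref{triangle} to the triples $(\alpha_i, \beta_i, \gamma_it_i^{-1})$, with $C_0$ large. We get $u, v \in G^\circ_D$, and $\alpha'_i, \beta'_i, t'_i$ as close as we like to $\alpha_i, \beta_i, t_i$, such that $\cj{u}{\alpha'_i} \cdot \cj{v}{\beta'_i} \cdot \gamma_i = t'_i$. Replace $f_{i1}$, $f_{i2}$, $t_i$ by $x_1^{-1}\alpha'_ix_1$, $x_2^{-1}\beta'_ix_2$, $t'_i$, and then replace $x_1, x_2$ by $ux_1, vx_2$.

\begin{enumerate}[$(*)_3$]
\item We may assume in addition that all $\alpha_i, \beta_i, \gamma_i$ preserve a finite set $D'$ containing $F \cup E \cup x_1E \cup x_2E \cup x_3E$.
\end{enumerate}
Keep the $x_j$. By EPPA, approximate the $\alpha_i, \beta_i, \gamma_i$ by elements preserving such a set, and redefine $f_{ij}$ and $t_i = \alpha_i\beta_i\gamma_i$ accordingly. If the approximation is good enough, we stay in $\mathcal{O}$ and the $Z_i$ do not change.

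\smallskip

Let $\mathcal{O}'$ be the set of blocks $b'$ over $D'$ which cover $E$, satisfy $\gamma_iF = Z_i$ for all $i$, and are such that $\psi(b')$ is defined and lies in $\mathcal{O}$. This set is open, and it is non-empty by $(*)_3$.

\begin{enumerate}[$(*)_4$]
\item The map $\psi$ is open on $\mathcal{O}'$.
\end{enumerate}
Let $(\bar f, \bar x)$ represent $b' \in \mathcal{O}'$, and let $\mathcal{N} \subseteq \mathcal{O}'$ be a neighbourhood of $b'$. Choose a neighbourhood of $(\bar f, \bar x)$ and an open $O \leq G$ such that, for $(\tilde f, \tilde x)$ in this neighbourhood and $z \in O$, the tuple $(\tilde f, \tilde x_1, \tilde x_2, z\tilde x_3)$ represents an element of $\mathcal{N}$. Let $O'$ be given by Proposition \ref{correction}.

Every point $p \in \mathbf{B}_n(D, F)$ close enough to $\psi(b')$ has representatives $\tilde f$, $\tilde x_j$, $\tilde t_i$ close to $\bar f$, $x_j$, $\alpha_i\beta_i\gamma_i$. Let $\tilde\alpha_i, \tilde\beta_i, \tilde\gamma_i$ be the corresponding conjugates, and let:
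$$\delta_i = (\tilde\alpha_i\tilde\beta_i)^{-1} \, \tilde t_i \, \tilde\gamma_i^{-1}.$$
Then $\delta_i \in G^\circ_D$, because $p \in \mathbf{B}_n(D, F)$, and $\delta_i \in O'$ if $p$ is close enough to $\psi(b')$. So there is $z \in O \cap G^\circ_F$ with $z \in \delta_iG^\circ_{Z_i} = \delta_i\tilde\gamma_iG^\circ_F\tilde\gamma_i^{-1}$ for all $i$. Hence:
$$\tilde\alpha_i\tilde\beta_i \cdot z\tilde\gamma_iz^{-1} \cdot G^\circ_F = \tilde\alpha_i\tilde\beta_i\delta_i\tilde\gamma_iG^\circ_F = \tilde t_iG^\circ_F.$$
Since also $z \in G^\circ_D$, the element of $\mathcal{N}$ represented by $(\tilde f, \tilde x_1, \tilde x_2, z\tilde x_3)$ is mapped to $p$.
\end{proof}

\begin{definition} For finite $D \subseteq F$, let $\mathbf{S}_n(D, F)$ be the Polish space of triples $(\bar h, b, b') \in G^n \times \mathbf{B}_n(D) \times \mathbf{B}_n(F)$ such that $w_i(b') \subseteq h_iw_i(b)$ for all $i < n$. We call these triples {\em states}. A {\em successor} of $(\bar h, b, b')$ is a state $(\bar h^{-1}, b', b'') \in \mathbf{S}_n(F, D')$ in which $b''$ extends $b$. It {\em covers} $E$ if $b''$ does.
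\end{definition}

\begin{lemma}\label{generic} There are comeagre subsets of the spaces $\mathbf{S}_n(D, F)$, whose elements we call {\em generic}, such that for every generic $s \in \mathbf{S}_n(D, F)$:
\begin{enumerate}[(1)]
\item for every finite $E$, the state $s$ has a generic successor covering $E$;
\item the generic states are comeagre in the fibre over $s$ of the map $\mathbf{S}_{n+1}(D, F) \rightarrow \mathbf{S}_n(D, F)$ which forgets the coordinates with $i = n$.
\end{enumerate}
\end{lemma}

\begin{proof} Define $\theta: \mathbf{S}_n(D, F) \rightarrow \mathbf{B}_n(D, F)$ by $\theta(\bar h, b, b') = (b, (h_i^{-1}w_i(b'))_{i < n})$. This map is continuous. It is also open: to reach a point near $\theta(\bar h, b, b')$, keep $b'$ and use that the orbit maps $G \rightarrow G/G^\circ_F$ are open.

Let $\mathcal{U} \subseteq \mathbf{S}_n(D, F)$ be open and non-empty, and let $D'$ and $\mathcal{O}'$ be given by Lemma \ref{block} for $\theta(\mathcal{U})$ and $E$. The states of $\mathbf{S}_n(F, D')$ with last entry in $\mathcal{O}'$ form an open set. Each of them is a successor of a unique $s \in \mathbf{S}_n(D, F)$, and this identifies the open set with:
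$$\{ (s, b'') \in \mathbf{S}_n(D, F) \times \mathcal{O}' : \theta(s) = \psi(b'') \}.$$
The projection $(s, b'') \mapsto s$ is open, since $\psi$ is open on $\mathcal{O}'$, and its image meets $\mathcal{U}$. Letting $\mathcal{U}$ range over a countable basis, we get countably many such projections, whose images have a dense open union $\mathcal{D}_E$.

Next, fix $s \in \mathbf{S}_n(D, F)$, with representatives $x_1, x_2, x_3$ for its first block and $x_4, x_5, x_6$ for its second. A point of the fibre in (2) is given by an arbitrary choice of:
\begin{equation}\tag{$\star$}\label{fibre}
f_{nj} \in x_j^{-1}G_{\{D\}}x_j \ \ (j \leq 3), \qquad f_{nj} \in x_j^{-1}G_{\{F\}}x_j \ \ (j \geq 4), \qquad h_n \in y'y^{-1}G^\circ_D,
\end{equation}
where $y = \cj{x_1}{f_{n1}} \cdot \cj{x_2}{f_{n2}} \cdot \cj{x_3}{f_{n3}}$ and $y' = \cj{x_4}{f_{n4}} \cdot \cj{x_5}{f_{n5}} \cdot \cj{x_6}{f_{n6}}$. The conditions on the $f_{nj}$ do not change when the $x_j$ are moved slightly, and $y, y'$ vary continuously. So the forgetful map is open.

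Altogether we have countably many spaces, and countably many continuous open maps, each from an open subset of one space to another. In each space, start with the intersection of the sets $\mathcal{D}_E$. Using Fact \ref{baire}(2), shrink these dense $G_\delta$ sets $\omega$ times, so that, for each of the maps, the set of stage $k$ is comeagre in the fibre over every point of the set of stage $k+1$. Let the generic states be those which survive all stages. They are comeagre in every fibre over a generic state. This gives (2), and also (1), since a generic state lies in $\mathcal{D}_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factorization}] Let $E_0 \subseteq E_1 \subseteq \cdots$ be finite sets with union $M$. We choose generic states $s_n \in \mathbf{S}_n(D_n, F_n)$, starting with any generic $s_0 \in \mathbf{S}_0(\emptyset, \emptyset)$.

Suppose that $s_n$ is given. By \eqref{fibre}, the fibre over $s_n$ is homeomorphic to the product of six open subgroups of $G$ with $G^\circ_{D_n}$, and the generic states are comeagre in it. By the Kuratowski--Ulam theorem we can choose successively $f_{n1} \in \mathcal{F}_{n1}, \dots, f_{n6} \in \mathcal{F}_{n6}$, keeping the section of the set of generic states comeagre at each step. The last section is comeagre in a coset of $G^\circ_{D_n}$, so it contains some $h_n \in \mathcal{H}$. From the resulting generic state, pass twice to a generic successor covering $E_n$. Call the result $s_{n+1}$. Its first entry is $(h_0, \dots, h_n)$, both blocks have been extended, and both now cover $E_n$.

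Let $x^n_1, \dots, x^n_6$ be representatives for the two blocks of $s_n$. For $m > n$, the element $x^m_j$ is obtained from $x^{n+1}_j$ by left multiplication with an element fixing $E_n \cup x^{n+1}_jE_n$ pointwise. Hence $x^m_j$ and its inverse are independent of $m > n$ on $E_n$, and so $(x^m_j)_m$ converges to some $x_j \in G$. For $m > i$, the two sides of the $i$-th equation, computed with the $x^m_j$, agree on $D_m \supseteq E_{m-1}$. In the limit they are equal.
\end{proof}

\section{Small Index and Reconstruction}

In this section we deduce the results of the introduction. The first proof uses a diagonalization over translates, as in \cite{DNT, RS}.

\begin{proof}[Proof of Theorem \ref{small_index}] Suppose first that $W^{24}$ is comeagre in some coset $gG^\circ_D$. For $e \in G^\circ_D$, the sets $W^{24}$ and $W^{24}e$ meet inside this coset, so $e \in W^{48}$, and we are done. So assume, towards a contradiction, that $\mathcal{H} = G - W^{24}$ is non-meagre in every such coset.

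The set $W^2$ is non-meagre in every open subgroup $O$. Indeed, $Y = O \cap gW$ is non-meagre for some $g$, and $y^{-1}Y \subseteq O \cap W^2$ for $y \in Y$. Since $W = W^{-1}$, countably many right translates of $W$ cover $G$. Choose $g_{ij}$ such that the sets $Wg_{i1} \times \cdots \times Wg_{i6}$, for $i < \omega$, cover $G^6$. Apply Theorem \ref{factorization} with $\mathcal{F}_{ij} = g_{ij}^{-1}W^2g_{ij}$. For some $i$ we have $x_j \in Wg_{ij}$ for all $j$. Then $\cj{x_j}{f_{ij}} \in W^4$ for all $j$, and so $h_i \in W^{24}$, a contradiction.
\end{proof}

\begin{corollary}\label{continuity} Let $\pi$ be a homomorphism from $G$ to a separable topological group, and let $\mathcal{V}$ be a neighbourhood of $1$ in that group. Then $\pi(G^\circ_A) \subseteq \mathcal{V}$ for some finite $A \subseteq M$.
\end{corollary}

\begin{proof} Choose a symmetric open $\mathcal{V}_0 \ni 1$ with $\mathcal{V}_0^{96} \subseteq \mathcal{V}$. Countably many left translates of $\mathcal{V}_0$ cover the target, so countably many left translates of $W = \pi^{-1}(\mathcal{V}_0^2)$ cover $G$. Apply Theorem \ref{small_index}.
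\end{proof}

The next lemma does not use EPPA. Its step $(*)_2$ is a special case of an argument of Ab\'ert \cite{abert}.

\begin{lemma}\label{normal} Suppose that $M$ has no algebraicity, and let $K \neq 1$ be a closed normal subgroup of $G$. Then some $w \neq 1$ lies in every open subgroup of finite index of $K$.
\end{lemma}

\begin{proof} \
\begin{enumerate}[$(*)_1$]
\item If $K$ moves $a \in M$, and $A \subseteq M - \{a\}$ is finite, then the orbit of $a$ under $K \cap G_{(A)}$ is infinite.
\end{enumerate}
This orbit is invariant under $G_{(A \cup \{a\})}$ and disjoint from $A$, so if it is finite then it is $\{a\}$. For $A = \emptyset$ this shows that $Ka$ is infinite. Choose $k \in K$ with $k^{-1}a \notin A \cup \{a\}$, and then $g \in G$ moving $a$ and fixing $A \cup kA \cup \{ka\}$ pointwise. The element $gk^{-1}g^{-1}k \in K$ fixes $A$ pointwise and maps $a$ to $ga \neq a$.

\smallskip

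Fix a point $a$ moved by $K$.

\begin{enumerate}[$(*)_2$]
\item For every $m$ there is $k \in K$ such that $a, ka, \dots, k^ma$ are distinct.
\end{enumerate}
Suppose that $k$ works for $m$, and let $a_j = k^ja$. By $(*)_1$ there is $s \in K$ fixing $a_0, \dots, a_{m-1}$ with $ksa_m \notin \{a_0, \dots, a_m\}$. Then $ks$ works for $m+1$.

\smallskip

Let $K_m$ be the closure of $\langle k^{m!} : k \in K \rangle$. These groups are normal in $G$ and decreasing, and by $(*)_2$ each of them moves $a$. Every open subgroup of index $m$ in $K$ contains $K_m$. So it remains to show:

\begin{enumerate}[$(*)_3$]
\item $\bigcap_m K_m \neq 1$.
\end{enumerate}
There are finitely many $G$-invariant equivalence relations on $M^n$. So, for large $m$, the orbit relation of $K_m$ on $M^n$ is a fixed relation $\mathcal{E}_n$. There is $a' \neq a$ with $(a, a') \in \mathcal{E}_1$. If $(\bar b, \bar b') \in \mathcal{E}_n$ and $c \in M$, take $m$ large and $k \in K_m$ with $k\bar b = \bar b'$. Then $((\bar b, c), (\bar b', kc)) \in \mathcal{E}_{n+1}$. By back and forth we get a permutation $w$ with $wa = a'$ which, for every $m$, agrees on each finite set with an element of $K_m$. As $K_m$ is closed, $w \in K_m$.
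\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}] Let $\pi: G \rightarrow H$ be an abstract isomorphism onto a Polish group. Let $\Delta \leq G \times H$ be the closure of its graph, and let $K = \{ k \in G : (k, 1) \in \Delta \}$. This is a closed normal subgroup of $G$. If $K = 1$, then $\Delta$ is the graph of $\pi$, and we are done by Fact \ref{baire}(1). Suppose that $K \neq 1$, and let $w$ be as in Lemma \ref{normal}.

Let $A \subseteq M$ be finite, and let $H_A$ be the closure of $\pi(G^\circ_A)$. For $k \in K$ we have $(1, \pi(k)) \in \Delta$, so there are $g_m \rightarrow 1$ with $\pi(g_m) \rightarrow \pi(k)$. For large $m$ the element $g_m$ normalizes $G^\circ_A$. Hence $\pi(k)$ conjugates $H_A$ into itself, and so $\pi(G^\circ_{kA}) \subseteq H_A$.

Let $O = \langle U(kA, |A|) : k \in K \rangle$. By Corollary \ref{join}(1), $\pi(O^\circ) \subseteq H_A$. The open subgroup $O$ is normalized by $K$, and it has finite index in its normalizer because it has finitely many double cosets. Thus every open subgroup of finite index in $O$ meets $K$ in an open subgroup of finite index of $K$. It follows that $w \in O^\circ$, and so $\pi(w) \in H_A$.

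This holds for every finite $A$, while $\bigcap_A H_A = 1$ by Corollary \ref{continuity}. Hence $w = 1$, a contradiction.
\end{proof}

The passage from topological isomorphisms to bijections is due to Rubin \cite{rubin}. We include a short proof.

\begin{proof}[Proof of Corollary \ref{bidef}] By Theorem \ref{main_theorem}, $\pi$ is a homeomorphism. Let $G$ act on $N$ through $\pi$. Given $a \in M$, there is a finite $B \subseteq N$ with $G_{(B)} \leq G_{(a)}$. We claim that the orbit $G_{(b)}a$ is finite for some $b \in B$. For each $b \in B$ choose a finite $A_b \subseteq M$ with $G_{(A_b)} \leq G_{(b)}$. If $G_{(b)}a$ is infinite, then after translating $A_b$ by an element of $G_{(b)}$ we may assume that $a \notin A_b$. If this were so for all $b$, then $a$ would be definable over the set $\bigcup_b A_b$, which does not contain it. This proves the claim.

For this $b$, by symmetry, $G_{(a')}b$ is finite for some $a' \in M$. Then $G_{(a')}a$ is finite, so $a' = a$. Hence $G_{(a)}$ and $G_{(b)}$ are commensurable, and since $N$ has no algebraicity this determines $b$. Let $f(a) = b$. The map $f$ is equivariant, and by symmetry it is a bijection. By the Ryll-Nardzewski theorem it preserves and reflects $\emptyset$-definability.
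\end{proof}

\begin{remark}\label{example} The conclusion of Theorem \ref{small_index} cannot be improved to the small index property, even when there is no algebraicity. Here is a variant of the well-known example of Cherlin and Hrushovski. Take the generic structure with two $n$-ary relations $R^0_n, R^1_n$ on tuples of distinct elements, for each $n \geq 2$. Let $M$ be the reduct whose automorphisms are the permutations which, for each $n$, either preserve both relations or exchange them. Then $M$ is $\aleph_0$-categorical with no algebraicity. It has EPPA: given $A$, apply to the relations of arity at most $|A|$ the theorem that finite relational structures have EPPA also when a finite group permutes the language \cite[Theorem 1.1]{HKN}, and then discard the tuples with repetitions. The group $Aut(M)$ maps continuously onto $(\mathbb{Z}/2\mathbb{Z})^\omega$, so a non-principal ultrafilter gives a subgroup of index $2$ which is not open.
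\end{remark}

\end{document}
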